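# Vertices and sources of hook Specht modules and their composition factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be an odd prime dividing $n$. We prove that every hook Specht module $S^{(n-r,1^r)}$, and every exterior power of the natural simple module $D^{(n-1,1)}$, has the Sylow $p$-subgroups of $\mathfrak S_n$ as its vertices. We also find the sources of all these Specht modules and of all the simple modules labelled by hook partitions. In particular, we decide exactly when a conjecture of Müller and Zimmermann on these sources holds.

## 1. Introduction

Throughout, $F$ is an algebraically closed field of odd characteristic $p$, and $n=kp$ with $k\ge1$. Put
$$S_r=\textstyle\bigwedge^r S^{(n-1,1)}\cong S^{(n-r,1^r)}\quad(0\le r\le n-1),\qquad D_r=\bigwedge^rD^{(n-1,1)}\quad(0\le r\le n-2).$$
The $S_r$ are indecomposable [Ja, Corollary 13.18]. The $D_r$ are simple, and they are the composition factors of the $S_r$ [Pe]. For $r\le p-1$ one has $D_r\cong D^{(n-r,1^r)}$.

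### Previous results

**Simple modules.** Danz and Giannelli [DG], completing work of Müller and Zimmermann [MZ] and of Danz [Da], proved that $D_r$ has Sylow vertices for $r\le p-1$. Partial results for general $r$ are in [Da]. The vertices are also Sylow if $p\nmid\dim D_r$ [Gr] or if $n<p^2$ [Kn].

**Specht modules.** The vertices of indecomposable hook Specht modules were found by Wildon [Wi] when the characteristic does not divide $n$, and by Murphy and Peel [MP] for even $n$ in characteristic $2$. In our setting, $S_r$ has Sylow vertices if $p\nmid\binom{n-1}r$. Giannelli, Lim and Wildon [GLW] proved the same for $r=p$ when $k\equiv1\pmod p$ and $k\not\equiv1\pmod{p^2}$. The recent account in [TW] records the classification as incomplete.

**Sources.** The restriction of $D_1$ to a Sylow $p$-subgroup is indecomposable, and hence is a source [MZ]. Conjecture 1.6(b) of [MZ], in the form recorded in [DG, §1], predicts the same for $D^{(n-r,1^r)}$ with $2\le r\le p-1$. Small cases were computed in [MZ, Da, Cr].

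### New results

**Theorem A.** *Every $S_r$ $(0\le r\le n-1)$ and every $D_r$ $(0\le r\le n-2)$ has the Sylow $p$-subgroups of $\mathfrak S_n$ as its vertices.*

This removes the bound $r\le p-1$ from the theorem of [DG]. Together with [Wi], it completes the classification of the vertices of hook Specht modules in odd characteristic. Vertices are unchanged by field extension, so Theorem A holds over any field of characteristic $p$.

Write $[k]=\{1,\dots,k\}$. Let $g_1,\dots,g_k$ be disjoint $p$-cycles with supports $\Delta_1,\dots,\Delta_k$. Put $B_I=\langle g_i:i\in I\rangle$, $B_i=B_{\{i\}}$ and $B=B_{[k]}$. Fix a Sylow $p$-subgroup $P$ of $B\rtimes\mathfrak S_k=C_p\wr\mathfrak S_k$. It is also a Sylow $p$-subgroup of $\mathfrak S_n$.

Call an $FB$-module *negligible* if it is a direct sum of modules of the form
$$X_J=F[B/B_{[k]\setminus J}],\qquad \varnothing\ne J\subseteq[k].$$
Every $FB$-module $U$ is the direct sum of a negligible module and a module $U^\circ$ with no nonzero negligible summand. We call $U^\circ$ the *core* of $U$. Define
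$$a=t+t^{p-1},\quad b=t+t^2+\dots+t^{p-1},\quad c=\frac{(1+t)^p-1-t^p}{p},\quad f_l=\frac{c^l-2b^l+a^l}{(1+t)^2}.$$

**Theorem B.**

1. *$S_r^\circ$ is indecomposable for all $r$, and $D_r^\circ$ is indecomposable if $2r\ne n-2$.*
2. *Let $2r=n-2$, so that $k$ is even. If $k=2$, then $D_r^\circ$ is a sum of $p-1$ pairwise non-isomorphic indecomposable modules of dimension $p$. If $k\ge4$, it is a sum of two non-isomorphic indecomposable modules of equal dimension.*
3. *The dimensions are given by*
$$\sum_r\dim S_r^\circ\,t^r=\frac{(1+pb+t^p)^k}{1+t},\qquad \sum_r\dim D_r^\circ\,t^r=\frac{2(1+pb+t^p)^k-(1+pa+t^p)^k}{(1+t)^2}.$$

For $C_p=\langle g\rangle$, let $C$ be the exact complex
$$0\to F\to FC_p\xrightarrow{g-1}FC_p\xrightarrow{(g-1)^{p-1}}\cdots\xrightarrow{g-1}FC_p\to F\to0,$$
with $F$ in degrees $p$ and $0$ and with $p-1$ free terms. Then $K=C^{\otimes k}$ is a complex of $F[C_p\wr\mathfrak S_k]$-modules, where $\mathfrak S_k$ permutes the factors with the Koszul sign rule.

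**Theorem C.**

1. *For every $r$, the $FP$-module $\ker(K^r\to K^{r-1})$ is a source of $S^{(n-r,1^r)}$. Its restriction to $B$ is $S_r^\circ$.*
2. *Let $r\le\min(p-1,n-2)$, and let $m_l$ be the coefficient of $t^r$ in $f_l$. Let $P_J$ be the pointwise stabiliser of $\bigcup_{j\in J}\Delta_j$ in $P$. Then*
$$D^{(n-r,1^r)}{\downarrow_P}\cong W\oplus\bigoplus_J F[P/P_J]^{\oplus m_{|J|}},\qquad W{\downarrow_B}\cong D_r^\circ,$$
*where $J$ runs over representatives of the $P$-orbits of subsets of $[k]$ with $1\le|J|\le r$. The module $W$ is a source unless $(n,r)=(2p,p-1)$. In that case it is a sum of $p-1$ sources of dimension $p$.*
3. *If $n<p^2$, then $P=B$ and the indecomposable summands of $D_r^\circ$ are sources of $D_r$, for every $r$. If $p=3$, then $D_r{\downarrow_P}$ is a source when $2r\neq n-2$, and a sum of two sources when $2r=n-2$.*

**Corollary D.** *Let $n\ge2p$ and $2\le r\le p-1$. Then $D^{(n-r,1^r)}{\downarrow_P}$ is indecomposable if and only if either $p=3$ and $n\ne6$, or $p=5$ and $r\le3$.*

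So the conjecture, as recorded in [DG], holds in exactly these cases. It fails throughout this range when $p\ge7$.

We do not fully determine the sources of $D_r$ when $p\ge5$, $n\ge p^2$ and $p\le r\le n-p-2$. There we describe their restrictions to $B$ only up to negligible summands.

Restriction to $B$ is the strategy of Murphy and Peel in characteristic $2$, where the restriction is indecomposable. It was observed in [GLW] that this fails in odd characteristic, and Theorem B describes the failure exactly. Brauer quotients were applied to hook modules in [Wi, DG, GLW]. Rank varieties of the $D_r$ and their symmetries were studied in [LW].

## 2. The exterior algebra and Brauer quotients

Standard facts on vertices, Green correspondence and rank varieties can be found in [Al, Be].

Let $A=F\langle d,\delta\rangle/(d^2,\delta^2,d\delta+\delta d)$, graded by $\deg d=1$ and $\deg\delta=-1$. All $A$-modules are graded and finite-dimensional. On tensor products, $d$ and $\delta$ act by the signed Leibniz rule. For any $A$-module $L$, the module $L\otimes A$ is free on $L\otimes1$.

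Let $\omega_1,\dots,\omega_n$ be the permutation basis of $F^n$, put $z=\sum\omega_j$, and let $E=\bigwedge F^n$. Let $d$ act on $E$ as $z\wedge-$, and let $\delta$ act as the odd derivation with $\delta\omega_j=1$ for all $j$. Then $d\delta+\delta d=n=0$. So $E$ is an $A$-module, and the action of $A$ commutes with that of $\mathfrak S_n$.

Both differentials are exact. Also $\ker\delta=\bigwedge S^{(n-1,1)}$ and $D^{(n-1,1)}=S^{(n-1,1)}/Fz$. Hence $S_r=\delta E^{r+1}$ and $D_r\cong z\wedge S_r=d\delta E^{r+1}$, and we have the familiar exact sequences
$$0\to S_r\to E^r\to S_{r-1}\to0,\qquad 0\to D_{r-1}\to S_r\to D_r\to0.\tag{1}$$
The operators $d$ and $\delta$ are adjoint for the invariant form in which the monomials are orthonormal. Thus $dE^r\cong S_r^*$.

We treat both families at once. Let $(V,\pi,\epsilon)$ denote either $(S,\delta,1)$ or $(D,d\delta,2)$, so that
$$V_r=V_r^{(k)}=\pi E^{r+1}.$$
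This module is nonzero exactly when $0\le r\le n-\epsilon$. The wedge pairing gives
$$V_{n-\epsilon-r}\cong V_r^*\otimes\operatorname{sgn}.\tag{2}$$

Let $E_J$ be the exterior algebra on the points of $\bigcup_{j\in J}\Delta_j$, and write $E_i=E_{\{i\}}$. Then $E=E_1\otimes\dots\otimes E_k$ as $A$-modules. The $FB_i$-module $E_i^j$ is trivial for $j=0,p$ and free otherwise.

Let $T_i\cong\mathbb F_p^\times$ be a complement to $B_i$ in its normaliser in $\operatorname{Sym}(\Delta_i)$. Put $T_I=\prod_{i\in I}T_i$ and $T=T_{[k]}$. The group $T_i$ is generated by a $(p-1)$-cycle, so it acts on $E_i^p$ by the *nontrivial* character $\operatorname{sgn}$. Write $\operatorname{sgn}_I$ for the character that is $\operatorname{sgn}$ on $T_i$ for $i\in I$ and trivial on the other factors.

An indecomposable $F[BT]$-module is relatively $B$-projective, so its indecomposable $B$-summands are $T$-conjugate. Each $X_J$ is $T$-stable. Therefore the core of an $F[BT]$-module can be chosen as a $BT$-summand, and it is then unique up to $BT$-isomorphism. Taking cores commutes with duality and with twisting by characters of $T$.

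For a $p$-subgroup $Q$, the Brauer quotient of a module $U$ is
$$U(Q)=U^Q\Big/\sum_{R<Q}\operatorname{Tr}_R^QU^R.$$
We use two standard facts [Br].

- If $Q$ permutes a basis of $U$, the fixed basis vectors give a basis of $U(Q)$. In this case $U(R)(Q/R)\cong U(Q)$ naturally for $R\trianglelefteq Q$.
- If $U$ is indecomposable and $U(Q)\ne0$, then $Q$ lies in a vertex of $U$.

**Lemma 2.1.** *Let $Q\le\mathfrak S_n$ be a $p$-subgroup fixing a point. Then $V_r{\downarrow_Q}$ is a summand of $E{\downarrow_Q}$ and is a permutation module. Moreover $V_r(Q)$ is the image of $\pi:E^{r+1}(Q)\to E(Q)$.*

*Proof.* Let $\omega$ be a basis vector fixed by $Q$. Put $\mu=\omega\wedge-$, and let $\iota$ be the odd derivation sending $\omega$ to $1$ and the other basis vectors to $0$. Both operators commute with $Q$, and
$$\delta\mu+\mu\delta=1,\qquad d\iota+\iota d=1,\qquad \delta\iota+\iota\delta=0.$$
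Hence $\delta\mu\delta=\delta$ and $d\delta(\mu\iota)d\delta=d\delta$. So both $E^{r+1}\twoheadrightarrow V_r$ and $V_r\hookrightarrow E$ split over $Q$, which gives the description of $V_r(Q)$.

The monomial module $E{\downarrow_Q}$ is a permutation module because $Q$ is a $p$-group. So are its summands, because transitive permutation modules of $p$-groups are indecomposable. ∎

In particular, if $I\subsetneq[k]$, every summand of $V_r{\downarrow_{B_I}}$ is a sum of modules $F[B_I/B_{I'}]$ with $I'\subseteq I$.

**Lemma 2.2.** *Let $Q\le R$ be $p$-groups, and let $U$ be an $FR$-module such that $U{\downarrow_Q}$ is a permutation module. The multiplicity of $F[R/Q]$ as a summand of $U$ is $\dim\nu U(Q)$, where $\nu$ is the sum of the elements of $N_R(Q)/Q$.*

*Proof.* Put $X=F[R/Q]$. The residue map of the local ring $\operatorname{End}_R(X)$ is its action on the one-dimensional socle of $X$. The multiplicity is the rank of the pairing
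$$\operatorname{Hom}_R(U,X)\times\operatorname{Hom}_R(X,U)\to F$$
given by composition followed by this residue map. By Frobenius reciprocity, this is the pairing $(\lambda,u)\mapsto\lambda(\operatorname{Tr}_Q^Ru)$ on $(U^*)^Q\times U^Q$.

Using bases of orbit sums, one sees that evaluation induces a perfect pairing $U^*(Q)\times U(Q)\to F$. By the Mackey formula, the image of $\operatorname{Tr}_Q^Ru$ in $U(Q)$ is $\nu\bar u$. So the rank is $\dim\nu U(Q)$. ∎

**Lemma 2.3.** *For $I\subsetneq[k]$ there is an isomorphism of $F[BT/B_I]$-modules*
$$V_r(B_I)\cong\bigoplus_{I'\subseteq I}V^{(k-|I|)}_{r-p|I'|}\otimes\operatorname{sgn}_{I'}.$$
*The same holds for cores:*
$$V_r^\circ(B_I)\cong\bigoplus_{I'\subseteq I}\bigl(V^{(k-|I|)}_{r-p|I'|}\bigr)^\circ\otimes\operatorname{sgn}_{I'}.\tag{3}$$

*Proof.* We have $E(B_I)=E_{[k]\setminus I}\otimes\bigotimes_{i\in I}E_i(B_i)$. Here $E_i(B_i)=E_i^0\oplus E_i^p$, on which $d$ and $\delta$ act as zero. The first formula follows from Lemma 2.1.

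Next, $X_J(B_I)$ is $X_J$ if $J\cap I=\varnothing$, and is zero otherwise. So the negligible part of $V_r$ has negligible Brauer quotient.

Let $\varnothing\ne J\subseteq[k]\setminus I$. By Lemma 2.2 and transitivity of Brauer quotients, $X_J$ has the same multiplicity in $V_r^\circ(B_I)$ as in $V_r^\circ$, namely zero. Thus $V_r^\circ(B_I)$ is the core of $V_r(B_I)$. ∎

## 3. The negligible part

Put $\nu_i=1+g_i+\dots+g_i^{p-1}$ and $G=\nu_1E_1$. Then $G$ is an $A$-module with Poincaré polynomial $c$.

Write $F[j]$ for the one-dimensional $A$-module in degree $j$. Let $L_d[j]$ be the two-dimensional module in degrees $j,j+1$ with $d\ne0$ and $\delta=0$. Let $L_\delta[j]$ be the one in the same degrees with $\delta\ne0$ and $d=0$.

**Lemma 3.1.** *As a complex of $FB_1$-modules, $(E_1,\delta)\cong C\oplus C'$, where $C'$ is a contractible complex of free modules. As an $A$-module,*
$$G\cong F[1]\oplus F[p-1]\oplus\bigoplus_{m=1}^{(p-3)/2}\bigl(L_d[2m]\oplus L_\delta[2m]\bigr)\oplus(\text{a free module}).$$

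*Proof.* The sequence $E_1^{p-1}\to\dots\to E_1^1\to F$ is the beginning of a projective resolution over $B_1T_1$. Its last kernel $E_1^p$ is one-dimensional, so has no projective summand. Hence $(E_1,\delta)$ is the direct sum of the corresponding truncation of the minimal resolution and a contractible complex of projectives. The first summand restricts to $C$ on $B_1$, and we also call it $C$.

Let $\theta$ be the character of $T_1$ on $\operatorname{rad}(FB_1)/\operatorname{rad}^2(FB_1)$. It has order $p-1$. The projective cover of a character $\chi$ is uniserial with factors $\chi,\chi\theta,\dots,\chi\theta^{p-1}=\chi$. Therefore $C^j$ is the projective cover of $\theta^{\lfloor j/2\rfloor}$ for $1\le j\le p-1$. By minimality, $\delta$ vanishes on $\nu_1C$. Thus
$$H^j(G,\delta)\cong\theta^{\lfloor j/2\rfloor}\qquad(1\le j\le p-1).$$
The form $(\nu_1x,\nu_1y)\mapsto\langle\nu_1x,y\rangle$ on $G$ is well defined, nondegenerate and $T_1$-invariant, and it makes $d$ and $\delta$ adjoint. So
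$$H^j(G,d)\cong\theta^{-\lfloor j/2\rfloor}\qquad(1\le j\le p-1).$$

We recall the indecomposable $A$-modules. Since $A$ is self-injective with socle $Fd\delta$, a module without free summands is killed by $d\delta$. The maps $d$ and $\delta$ from its top to its radical then form a representation of a union of quivers of type A. So a non-free indecomposable is a *zigzag*. It has a basis $v_i,\dots,v_j$ with $\deg v_l=l$, and consecutive vectors are joined alternately by $dv_l=v_{l+1}$ and $\delta v_{l+1}=v_l$, starting with either kind. Its $d$-homology and $\delta$-homology together have Poincaré polynomial $t^i+t^j$. Free modules have no homology.

Each $T_1$-eigenspace of $G$ is an $A$-module, and by the formulas above its two homologies have total dimension $2$. So it has exactly one zigzag summand, which we can identify.

- For $\theta^0$, both classes lie in degree $1$. The zigzag is $F[1]$.
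- For $\theta^{(p-1)/2}$, both lie in degree $p-1$. The zigzag is $F[p-1]$.
- For $\theta^m$ with $1\le m\le(p-3)/2$, they are $\delta$-classes in degrees $2m$ and $2m+1$. The zigzag is $L_d[2m]$.
- For $\theta^{-m}$ with the same $m$, they are $d$-classes in those degrees. The zigzag is $L_\delta[2m]$. ∎

**Proposition 3.2.** *Let $|J|=l\ge1$. The multiplicity of $X_J$ in $V_r{\downarrow_B}$ is the coefficient of $t^r$ in*
$$(1+t^p)^{k-l}\,\frac{c^l-b^l}{1+t}\quad\text{if }V=S,\qquad (1+t^p)^{k-l}f_l\quad\text{if }V=D.$$
*Consequently Theorem B(3) holds.*

*Proof.* By Lemmas 2.2 and 2.3, the generating function of the multiplicities is
$$(1+t^p)^{k-l}\sum_r\dim\pi\bigl((G^{\otimes l})^{r+1}\bigr)\,t^r.$$
By the Künneth formula, the $\delta$-homology of $G^{\otimes l}$ has Poincaré polynomial $b^l$. So for $\pi=\delta$ the sum is $(c^l-b^l)/(1+t)$.

For $\pi=d\delta$, expand $G^{\otimes l}$ using Lemma 3.1. The module $L_d[i]\otimes L_\delta[j]$ is free of rank one. Hence a tensor product of summands is free if it has a free factor, or has factors of both types $L_d$ and $L_\delta$.

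On each remaining product, $d$ or $\delta$ acts as zero. By inclusion–exclusion, these remaining products have total Poincaré polynomial $2b^l-a^l$. A free module on one generator of degree $r+1$ has Poincaré polynomial $t^r(1+t)^2$ and contributes $t^r$ to the sum. So the sum is $f_l$.

Finally, $\sum_r\dim V_r\,t^r=(1+pc+t^p)^k/(1+t)^\epsilon$, and there are $\binom kl$ modules $X_J$ of dimension $p^l$. Subtracting their contributions and applying the binomial theorem gives Theorem B(3). ∎

## 4. Summands invisible to Brauer quotients

In this section $k\ge2$. Call an $FB$-module *thin* if it is indecomposable, non-projective, and free over $B_I$ for every $I\subsetneq[k]$. Neither the trivial module nor any $X_J$ is thin. The remark after Lemma 2.1 gives:

**(T1)** A $B$-summand $U$ of $V_r^\circ$ with $U(B_i)=0$ for all $i$ is a direct sum of thin modules.

For $0\ne\alpha\in F^k$ put $u_\alpha=1+\sum\alpha_i(g_i-1)$. The rank variety of $U$ consists of $0$ and those $\alpha$ for which $U$ is not free over $\langle u_\alpha\rangle$. It is a closed cone. By Dade's lemma it is zero only if $U$ is projective. Its projectivisation is connected if $U$ is indecomposable [Ca].

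The variety of a thin module meets each coordinate hyperplane only in $0$, so it has dimension one. It is therefore a single line, spanned by a vector with no zero coordinate. The group $T$ acts on $F^k$ as the diagonal group $(\mathbb F_p^\times)^k$, and the orbit of such a line has size $(p-1)^{k-1}$. Hence:

**(T2)** A thin module has at least $(p-1)^{k-1}$ pairwise non-isomorphic $T$-conjugates.

We call $(V,k,r)=(D,2,p-1)$ the *exceptional case*.

**Proposition 4.1.** *Outside the exceptional case, $V_r{\downarrow_B}$ has no thin summand. In the exceptional case, the core is a sum of $p-1$ pairwise non-isomorphic, $T$-conjugate, thin modules of dimension $p$.*

*Proof.* **The case $k=2$, not exceptional.** Duals of thin modules are thin, so by (2) we may assume $r\le p-\epsilon$. Suppose that $U$ is a thin summand, and choose $\alpha\ne0$ in its variety. Then $\alpha_1\alpha_2\ne0$.

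Work in the stable category of the cyclic group $\langle u_\alpha\rangle$, where $\Omega^2F\cong F$. Let $\|Y\|$ denote the dimension of the non-free part of $Y$. For a triangle $Y'\to Y\to Y''\to\Omega^{-1}Y'$ we have $\|Y\|\le\|Y'\|+\|Y''\|$. Indeed, the triangle comes from a short exact sequence, and free summands of the end terms split off from the middle term.

For $0<j<p$ the module $E^j$ is negligible, hence free over $\langle u_\alpha\rangle$. The first sequence in (1) therefore gives $S_j\cong\Omega^jF$, and so $\Omega^jS_j\cong F$, for $0\le j<p$. The second sequence gives triangles
$$\Omega^jS_j\to\Omega^jD_j\to\Omega^{j-1}D_{j-1}\to\Omega^{j-1}S_j .$$
By induction, $\|\Omega^jD_j\|\le j+1$. Thus $\|\Omega^rV_r\|<p$ for both families.

On the other hand, $p$ divides $\dim U$, and $U$ is not free over $\langle u_\alpha\rangle$. So $\|\Omega^rU\|$ is a positive multiple of $p$, a contradiction.

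**The exceptional case.** By (3), both $D_{p-1}^\circ(B_i)$ vanish. By (T1), the core is a sum of thin modules. Its dimension is the coefficient of $t^{p-1}$ in $2y^2-y_0^2$, where
$$y=\frac{1+pb+t^p}{1+t}=1+(p-1)t+t^2+\dots+(p-1)t^{p-2}+t^{p-1},$$
$$y_0=\frac{1+pa+t^p}{1+t}=1+(p-1)(t-t^2+\dots+t^{p-2})+t^{p-1}.$$
This coefficient is
$$(p+1)+(p-1)^3-2-(p-2)(p-1)^2=p(p-1).$$
Each thin module has dimension at least $p$, so (T2) gives the assertion.

**The case $k\ge3$.** We use induction on $k$, treating the family $S$ first. Put $B'=B_{[k-1]}$ and $E'=E_{[k-1]}$.

Let $U$ be thin. For $I\subsetneq[k-1]$, the module $U$ is free over $B_{I\cup\{k\}}$, so $\nu_kU$ is nonzero and free over $B_I$. Also $\nu_kU$ has no free $B'$-summand, since $\nu_1\cdots\nu_kU=0$. So $\nu_kU$ is a nonzero sum of thin $FB'$-modules. Consequently, counted with multiplicity, $V_r$ has at most as many thin summands as the $FB'$-module
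$$\nu_kV_r\cong\pi\bigl((E'\otimes G)^{r+1}\bigr).$$

Let $V=S$. As a $\delta$-complex, $G$ is a sum of one-dimensional complexes and exact two-dimensional complexes. These contribute modules of the form $S_j^{(k-1)}$ and $(E')^j$ respectively. The former have no thin summands by induction, and the latter are sums of trivial and negligible modules. So $S_r$ has no thin summand.

Let $V=D$, and consider the summands $L$ of $G$ listed in Lemma 3.1.

- If $L$ is free of rank one, then $d\delta(E'\otimes L)\cong E'$.
- If $L=L_d[j]=\langle v,dv\rangle$, then $E'\otimes L=(E'\otimes v)\oplus d(E'\otimes v)$, and $d$ is injective on $E'\otimes v$. So $d\delta(E'\otimes L)=d(\delta E'\otimes v)\cong\delta E'$, a sum of hook Specht modules.
- If $L=L_\delta[j]$, then symmetrically $d\delta(E'\otimes L)\cong dE'$, a sum of duals of hook Specht modules.

None of these has a thin summand. The remaining summands $F[1]$ and $F[p-1]$ contribute
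$$D^{(k-1)}_{r-1}\oplus D^{(k-1)}_{r-p+1}.$$
If $k=3$, at most one of these two modules is exceptional. So $D_r$ has at most $p-1$ thin summands. Since $p-1<(p-1)^2$, it has none by (T2). If $k\ge4$, it has none by induction. ∎

## 5. Proof of Theorem B

**Proposition 5.1.** *For $0\le r\le n-\epsilon$, the core $Y=V_r^\circ$ is a nonzero indecomposable $F[BT]$-module. If $k\le2$ and the case is not exceptional, it is indecomposable over $B$.*

*Proof.* We use induction on $k$. By (2) we may assume $2r\le n-\epsilon$.

**The case $k=1$.** The indecomposable $F\mathfrak S_p$-module $V_r$ has dimension $\binom{p-\epsilon}r$, which is prime to $p$. By Green correspondence, its restriction to $BT=N_{\mathfrak S_p}(B)$ is the sum of a non-projective indecomposable module and a projective module. Indecomposable $F[BT]$-modules are quotients of indecomposable projectives, so they remain uniserial over $B$. Hence $Y$ is indecomposable over $B$, and $p\nmid\dim Y$.

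**The case $k=2$.** The exceptional case follows from Proposition 4.1. Otherwise $r\le p-\epsilon$. By (3), each $Y(B_i)\cong(V_r^{(1)})^\circ$ is then indecomposable over $B$ and has dimension prime to $p$.

Let $Y=U\oplus U'$ over $B$. We may assume $U'(B_1)=0$. Since $U'{\downarrow_{B_i}}$ is a permutation module, $\dim U'\equiv\dim U'(B_i)\pmod p$ for $i=1,2$. So $p$ divides $\dim U'(B_2)$, which forces $U'(B_2)=0$. By (T1) and Proposition 4.1, $U'=0$.

**The case $k\ge3$.** Now $r\le(k-1)p-\epsilon$. For a $BT$-summand $U$ of $Y$ and $s\in\{0,1\}$, let $U_{i,s}$ be the $\operatorname{sgn}^s$-eigenspace of $T_i$ on $U(B_i)$. By (3),
$$Y(B_i)=Y_{i,0}\oplus Y_{i,1},\qquad Y_{i,s}\cong\bigl(V^{(k-1)}_{r-sp}\bigr)^\circ.$$
By induction, $Y_{i,0}$ is nonzero and $BT$-indecomposable. The same holds for $Y_{i,1}$ if $r\ge p$, while $Y_{i,1}=0$ if $r<p$. In particular $Y\ne0$.

Let $Y=U\oplus U'$ over $BT$. We may assume $U'_{1,0}=0$. By (T1) and Proposition 4.1, it suffices to show that every $U'_{i,s}$ vanishes. We use the following implication.

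$(*)$ If $i\ne j$, $\ 0\le r-(s+s')p\le(k-2)p-\epsilon$, and $U'_{i,s}=0$, then $U'_{j,s'}=0$.

To prove it, suppose that $U'_{j,s'}\neq0$. Then $U_{j,s'}=0$. By transitivity of Brauer quotients, the $(\operatorname{sgn}^s,\operatorname{sgn}^{s'})$-eigenspace of $T_i\times T_j$ vanishes on both $U'(B_{\{i,j\}})$ and $U(B_{\{i,j\}})$. But by (3), this eigenspace on $Y(B_{\{i,j\}})$ is $(V^{(k-2)}_{r-(s+s')p})^\circ$, which is nonzero by induction. This proves $(*)$.

If $r\ge p$, then $(*)$ applies whenever $s+s'=1$. We first get $U'_{j,1}=0$ for all $j\ne1$. Since $k\ge3$, we then get $U'_{i,0}=0$ for all $i$, and finally $U'_{1,1}=0$.

If $r<p$, then $(*)$ applies with $s=s'=0$ and finishes the proof, unless $(V,k,r)=(D,3,p-1)$.

In this last case put $e_i=\dim U'(B_i)$, so that $e_i\in\{0,p(p-1)\}$. For $i\ne j$, formula (3) gives $Y(B_{\{i,j\}})=0$. So the restriction of $U'$ to $R=B_{\{i,j\}}$ is a sum of copies of $FR$, $F[R/B_i]$ and $F[R/B_j]$. Therefore
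$$\dim U'\equiv e_i+e_j\pmod{p^2}.$$
It follows that $e_1\equiv e_2\equiv e_3\pmod{p^2}$. Since $e_1=0$, all three vanish. ∎

To pass from $BT$ to $B$ we use a standard piece of Clifford theory. For an $F[BT]$-module $Y$, let $\operatorname{St}(Y)$ be the group of characters $\chi:T\to F^\times$ with $Y\otimes\chi\cong Y$.

**Lemma 5.2.** *Let $Y$ be an indecomposable $F[BT]$-module and $\mathcal E=\operatorname{End}_B(Y)$. Then $\dim\mathcal E/\operatorname{rad}\mathcal E=|\operatorname{St}(Y)|$.*

*Proof.* The algebra $\mathcal E$ is graded by the characters of $T$, with $\mathcal E_\chi=\operatorname{Hom}_{BT}(Y\otimes\chi,Y)$. The component $\mathcal E_1$ is local with residue field $F$. The component $\mathcal E_\chi$ contains a unit $u$ exactly when $\chi\in\operatorname{St}(Y)$, and then $\mathcal E_\chi=u\mathcal E_1$.

So the non-units in each component form a subspace, and the sum $\mathcal N$ of these subspaces is an ideal. A homogeneous non-unit is nilpotent, since its $|T|$-th power is a non-unit of $\mathcal E_1$. An ideal of a finite-dimensional algebra that is spanned by nilpotent elements is nilpotent, so $\mathcal N\subseteq\operatorname{rad}\mathcal E$. Finally, $\mathcal E/\mathcal N$ is a twisted group algebra of the $p'$-group $\operatorname{St}(Y)$, and hence is semisimple. ∎

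Thus $Y{\downarrow_B}$ is indecomposable exactly when $\operatorname{St}(Y)=1$. If $|\operatorname{St}(Y)|=2$, then $\mathcal E/\operatorname{rad}\mathcal E\cong F\times F$. In that case $Y{\downarrow_B}$ is a sum of two non-isomorphic, $T$-conjugate indecomposables.

*Proof of Theorem B.* Part (3) is in Proposition 3.2. For $k\le2$, parts (1) and (2) follow from Propositions 4.1 and 5.1.

Let $k\ge3$, and argue by induction on $k$. We may assume $2r\le n-\epsilon$, and we keep the notation of the proof of Proposition 5.1. We must show that $\operatorname{St}(Y)=\{1,\operatorname{sgn}\}$ if $V=D$ and $2r=n-2$, and that $\operatorname{St}(Y)=1$ otherwise. In the first case $\operatorname{sgn}\in\operatorname{St}(Y)$, by (2) and the self-duality of $D_r$.

Conversely, let $1\ne\chi\in\operatorname{St}(Y)$, and write $\chi_i=\chi|_{T_i}$. Multiplication by $\chi_i$ preserves the set of characters of $T_i$ occurring in $Y(B_i)$. This set is $\{1\}$ if $r<p$, and $\{1,\operatorname{sgn}\}$ if $r\ge p$. So $r\ge p$, and each $\chi_i$ is $1$ or $\operatorname{sgn}$.

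Suppose some $\chi_i=1$. Then $\chi$ stabilises both $(V^{(k-1)}_r)^\circ$ and $(V^{(k-1)}_{r-p})^\circ$. By induction and Lemma 5.2, at least one of these has trivial stabiliser, a contradiction. Hence $\chi=\operatorname{sgn}$.

Write $r=jp+r_0$ with $0\le r_0\le p-1$. Suppose $r_0\le p-\epsilon$. By (3), the $F[B_1T_1]$-module $Y(B_{\{2,\dots,k\}})$ is a sum of $\binom{k-1}j>0$ copies of $(V^{(1)}_{r_0})^\circ$. The latter is not isomorphic to its sign twist, by the case $k=1$ and Lemma 5.2. This is a contradiction, so $V=D$ and $r_0=p-1$.

Now take $I\subset[k]$ with $|I|=k-2$. By (3), the characters of $T_I$ occurring in $Y(B_I)$ are exactly the $\operatorname{sgn}_{I'}$ with $|I'|=j$. There is at least one, since $j\le k-2$. Twisting by $\operatorname{sgn}$ replaces $I'$ by $I\setminus I'$. Hence $2j=k-2$, that is, $2r=n-2$. ∎

## 6. Vertices and sources

*Proof of Theorem A.* Let $U$ be an indecomposable $B$-summand of $V_r^\circ$. By Proposition 5.1, all such summands are $T$-conjugate. We first show that $U$ has vertex $B$.

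- If $k=1$, then $p\nmid\dim U$, which suffices.
- In the exceptional case, (1) shows that the simple module $D_{p-1}$ lies in the principal block. This block has the abelian defect group $B$. By Knörr's theorem [Kn], a simple module in a block with abelian defect groups has these as its vertices. So some summand of $D_{p-1}{\downarrow_B}$ has vertex $B$. That summand is not negligible, so it is a $T$-conjugate of $U$.
- In all other cases, (3) and Proposition 5.1 give $V_r^\circ(B_i)\ne0$ for every $i$. Since $T$ normalises $B_i$, also $U(B_i)\ne0$. So the vertex of $U$ contains every $B_i$.

By Theorem B, $U$ has multiplicity one in $V_r{\downarrow_B}$. The group $P$ permutes the $X_J$, so it permutes the isomorphism classes of summands of the core. Either $P=B$, or there are at most two such classes. As $p$ is odd, $U$ is $P$-stable.

Let $Z$ be an indecomposable summand of $V_r{\downarrow_P}$ such that $U$ is a summand of $Z{\downarrow_B}$. Suppose that $Z$ is projective relative to a maximal subgroup $Q$ of $P$. By Green's indecomposability theorem [Gr], $Z\cong\operatorname{Ind}_Q^PZ_0$ for some $Z_0$. Since $Q$ is normal and $U$ has vertex $B$, Mackey's formula forces $B\le Q$. Then
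$$Z{\downarrow_B}\cong\bigoplus_{x\in P/Q}{}^x(Z_0{\downarrow_B}).$$
So the multiplicity of the $P$-stable module $U$ in $Z{\downarrow_B}$ is divisible by $p$, a contradiction.

Thus $Z$ has vertex $P$. Since $Z$ is a summand of $V_r{\downarrow_P}$, it follows that $P$ is a vertex of $V_r$ and that $Z$ is a source. ∎

The proof also shows:

**(S)** Every indecomposable summand of $V_r{\downarrow_P}$ whose restriction to $B$ is not negligible is a source of $V_r$.

*Proof of Theorem C.* (1) Identify $E$ with $E_1^{\otimes k}$. By Lemma 3.1, $(E,\delta)=K\oplus K'$ as complexes of $F[C_p\wr\mathfrak S_k]$-modules, where $K'$ is the sum of the tensor products having at least one factor $C'$. Over $B$, the complex $K'$ is contractible with negligible terms, so its cycles are negligible.

Hence $Z_r=\ker(K^r\to K^{r-1})$ is a $P$-summand of $S_r$, and $S_r^\circ$ is a summand of $Z_r{\downarrow_B}$. Since $K$ is exact,
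$$\sum_r\dim Z_r\,t^r=\frac{(1+pb+t^p)^k}{1+t}.$$
By Theorem B, $Z_r{\downarrow_B}\cong S_r^\circ$, and this is indecomposable. Now apply (S).

(2) Since $r<p$, Proposition 3.2 shows that $X_J$ has multiplicity $m_{|J|}$ in $D_r{\downarrow_B}$. Also $m_l=0$ for $l>r$, because $t^l$ divides $f_l$.

Let $1\le|J|\le r$, and put $I=[k]\setminus J$. We have $P_J\cap B=B_I$, so the fixed points of $P_J$ are exactly the points of $\bigcup_{j\in J}\Delta_j$. Hence $N_P(P_J)$ is the stabiliser of $J$ in $P$. As $|J|<p$, this stabiliser fixes every element of $J$, and so equals $B_J\times P_J$.

Next, $E(P_J)=E_J\otimes E_I(P_J)$, and $E_I(P_J)=F[0]\oplus L$ with $L$ concentrated in degrees at least $p$. On degree $r+1$, the map $d\delta$ factors through degree $r<p$. It therefore vanishes on $(E_J\otimes L)^{r+1}$. By Lemmas 2.1 and 2.3,
$$D_r(P_J)\cong D_r^{(|J|)}\cong D_r(B_I)$$
as $FB_J$-modules. By Lemma 2.2, $F[P/P_J]$ has multiplicity $m_{|J|}$ in $D_r{\downarrow_P}$.

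By Mackey's formula, $F[P/P_J]{\downarrow_B}$ is the sum of the $X_{J'}$ with $J'$ in the $P$-orbit of $J$, each occurring once. So the permutation summands listed in the theorem account for the whole negligible part of $D_r{\downarrow_B}$. Their complement $W$ restricts to $D_r^\circ$.

For $r\le p-1$, the equation $2r=n-2$ holds only when $(n,r)=(2p,p-1)$, and then $P=B$. Theorem B and (S) now give the result.

(3) If $n<p^2$, then $P=B$ and (S) applies directly.

If $p=3$, then $a=b=c$, so $f_l=0$ and $D_r{\downarrow_B}=D_r^\circ$. This is indecomposable unless $2r=n-2$. When $2r=n-2$, it has exactly two indecomposable summands. In that case $D_r\cong D_r\otimes\operatorname{sgn}$, so $D_r$ splits into two summands already over the alternating group, which contains $P$. In both cases apply (S). ∎

*Proof of Corollary D.* By Theorem C(2), the restriction is indecomposable exactly when $(n,r)\ne(2p,p-1)$ and $m_l=0$ for all $1\le l\le k$.

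If $p=3$, then $r=2$ and every $f_l$ vanishes. So the only exception is $n=6$.

If $p=5$, put $w=t^2+t^3$, so that $b=a+w$ and $c=a+2w$. The numerator $(a+2w)^l-2(a+w)^l+a^l$ of $f_l$ is divisible by $w^2=t^4(1+t)^2$. Hence every $m_l$ vanishes for $r\le3$. Since $f_2=2t^4$, we have $m_2=2$ for $r=4$.

If $p\ge7$, the coefficient of $t^2$ in $f_1$ is $(p-5)/2>0$. This settles $r=2$. It also shows that $G$ has a free summand generated in degree $3$. Since $G^j\ne0$ for $1\le j\le p-1$, the module $G\otimes G$ has free summands generated in each of the degrees $4,\dots,p+2$. So $m_2>0$ for $3\le r\le p-1$. ∎

**Examples.** For $p\ge5$, the restriction $D^{(n-2,1,1)}{\downarrow_P}$ is the sum of a source and $(p-5)/2$ copies of the natural permutation module $F^n$.

Two published computer calculations agree with our results. For $p=3$, the module $D^{(7,1,1)}{\downarrow_B}$ is indecomposable, as found in [LW]. For $p=5$, the module $S^{(8,1,1)}{\downarrow_B}$ was found to be decomposable in [GLW]; by Proposition 3.2 and Theorem B, its summands have dimensions $26$, $5$ and $5$.
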